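\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\title{Convergence of random Lipschitz functions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a uniformly random real-valued Lipschitz function on the $d$-ary tree of depth $n$, vanishing on the leaves, converges locally as $n\to\infty$ for every $d\geq 2$. The same holds for integer-valued $M$-Lipschitz functions when $M\geq M_0(d)$. In these cases this answers a question of Peled, Samotij and Yehudayoff.

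We also show that $M_0(d)$ must grow faster than linearly: for every constant $C$ and all large $d$, convergence fails for every $M\leq Cd$.
\end{abstract}

\maketitle

\section{Introduction}

Uniformly random Lipschitz functions on a graph are among the simplest models of a random surface. The real-valued model is known in statistical physics as the hammock model~\cite{BLL}. Its integer-valued relatives have been studied extensively in combinatorics and probability, see e.g.~\cite{BHM,PSYexp,LT}.

Let $\T$ be an infinite locally finite tree with root $o$. The model has one parameter $M\in\{1,2,\dots\}\cup\{\infty\}$. The set of \emph{heights} is $\Omega_M=\frac1M\Z$ for finite $M$, and $\Omega_\infty=\R$. A map $f$ from the vertices of $\T$ to $\Omega_M$ is \emph{Lipschitz} if $|f(u)-f(v)|\leq 1$ for every edge $uv$. For finite $M$ this says that $Mf$ is an integer-valued $M$-Lipschitz function.

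For a finite connected set of vertices $\Lambda\ni o$, we write $\PP_\Lambda$ for the uniform distribution on the Lipschitz functions that vanish outside $\Lambda$. When $M=\infty$ this is the normalized Lebesgue measure on a polytope in $\R^\Lambda$. The basic example is the $d$-ary tree $\T_d$, in which every vertex has $d$ children, with $\Lambda$ the set of vertices at depth less than $n$. In that case we denote the random height of the root by $\mathbf{f}_n(o)$.

The present paper is about whether these measures have a limit as the boundary moves away. Adding a constant to all heights turns a Gibbs measure into a different one. So the influence of a general boundary condition does not decay, and the usual uniqueness criteria do not apply.

\subsection*{Local limits and main result}
An \emph{exhaustion} of $\T$ is an increasing sequence of finite connected sets $\Lambda_n\ni o$ that together contain every vertex. The measures $\PP_{\Lambda_n}$ \emph{converge locally} to $\mu$ if their marginals on every finite set of vertices converge in total variation to those of $\mu$.

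Peled, Samotij and Yehudayoff~\cite{PSY} proved that $\mathbf f_n(o)$ has doubly exponential tails, uniformly in $n$, in both the integer-valued and the real-valued model. They asked whether its distribution converges. Butler, Krishnan, Ray and Spinka~\cite{BKRS} settled the case $M=1$: there is a limit for $2\leq d\leq 7$, while for $d\geq 8$ the root remembers the parity of $n$. They also proved such an even--odd phenomenon for general $M$ on graphs with large expansion. On $\T_d$ that result needs $d$ to be at least of order $M\log M$. To our knowledge, convergence has not been established for any $d\geq2$ and any $2\leq M\leq\infty$.

Our main result shows that the real-valued model has no even--odd phenomenon at any degree, and that neither does a fine enough discretization of it. We call a tree \emph{$D$-branching} if every vertex has at least $2$ and at most $D$ children.

\begin{main}
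For every $D\geq 2$ there is an integer $M_0(D)$ such that the following holds for $M=\infty$ and for every integer $M\geq M_0(D)$. On every $D$-branching tree there is a probability measure $\mu$ such that $\PP_{\Lambda_n}$ converges locally to $\mu$ for every exhaustion $(\Lambda_n)$.
\end{main}

For large $d$ the natural resolution of the real-valued model is $1/d$, so one might expect a large multiple of $d$ to suffice for $M_0(d)$. This turns out to be false.

\begin{theorem}\label{thm:non}
For every $C>0$ there is a $d_0$ such that for all $d\geq d_0$ and all integers $1\leq M\leq Cd$ the distribution of $\mathbf f_n(o)$ on $\T_d$ does not converge as $n\to\infty$.
\end{theorem}

Our method comes from the work of de Boer, Buys and Regts~\cite{BBR} on the anti-ferromagnetic Potts model. They avoid proving that the tree recursion contracts. Instead they use a continuous family of symmetric log-convex sets that the recursion maps into themselves, and show that the family can be shrunk until only one point is left. Their sets are built from permutations of the colors. Ours are built from translations and the reflection of the heights, and shrinking them is a form of the sliding method of Berestycki and Nirenberg~\cite{BN}. The proof of Theorem~\ref{thm:non} also uses invariant regions. Their existence comes from an argument of Ushiki~\cite{Ush} in complex dynamics.

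\medskip
\noindent{\bf Organization.}
Section~\ref{sec:setup} sets up the tree recursion and reduces convergence to a geometric condition. In Section~\ref{sec:main} we verify this condition and prove the Main Theorem. Section~\ref{sec:non} contains the proof of Theorem~\ref{thm:non}, and Section~\ref{sec:conclude} describes what remains open.

\section{Approach and setup}\label{sec:setup}

In this section and the next, $D\geq2$ is fixed, all trees are $D$-branching, $2\leq M\leq\infty$, and $\lambda=D^3$. Note that $\lambda\geq 4D$. Throughout the paper we use two standard facts, valid both on $\R$ and on $\Z$: convolutions of log-concave functions are log-concave, and a log-concave distribution has a log-concave tail function. See~\cite{SW}.

\subsection{Potentials and the tree recursion}
A \emph{potential} is an even convex function $V:\Omega_M\to[0,\infty]$ with $V(0)=0$ and $V(1)<\infty$. For finite $M$ we extend functions on $\Omega_M$ to $\R$ by linear interpolation. Let $\bU$ be uniform on $\Omega_M\cap[-1,1]$ and define
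\[
F(V)(x)=-\log\frac{\E\, e^{-V(x+\bU)}}{\E\, e^{-V(\bU)}}\qquad(x\in\Omega_M).
\]

For $v\in\Lambda$, consider the Lipschitz functions on the subtree rooted at $v$ that vanish outside $\Lambda$ and have height $x$ at $v$. Let $Z_v(x)$ be their number, or their volume if $M=\infty$, and put $V^\Lambda_v(x)=-\log(Z_v(x)/Z_v(0))$.

\begin{lemma}\label{lem:recursion}
For every $v\in\Lambda$ the function $V_v^\Lambda$ is a potential, and
\begin{equation}\label{eq:rec}
V^\Lambda_v=\sum_{u\text{ child of }v}F(V^\Lambda_u).
\end{equation}
Here the term of a child $u\notin\Lambda$ is to be read as $0$ on $[-1,1]$ and $\infty$ elsewhere. Moreover, $V^\Lambda_v(3)\geq\log 2$. If $\Lambda$ contains all descendants of $v$ within distance $3|x|$, then $V^\Lambda_v(x)\leq 3D\lambda^{|x|}$.
\end{lemma}

The possible limits of these potentials are therefore of the following kind.

\begin{definition}
A \emph{solution} on $\T$ is a family of potentials $(V_v)$, one for each vertex, that satisfies the recursion~\eqref{eq:rec} at every vertex and the bounds
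\[
V_v(3)\geq\log2\quad\text{and}\quad V_v(x)\leq 3D\lambda^{|x|}\quad(x\in\R).
\]
\end{definition}

\begin{lemma}\label{lem:growth}
Every solution satisfies $V_v(k+1)-V_v(k)\geq 2^k/20$ for all $v$ and all integers $k\geq2$.
\end{lemma}

\begin{lemma}\label{lem:criterion}
If $\T$ carries at most one solution, then $\PP_{\Lambda_n}$ converges locally for every exhaustion, and the limit does not depend on the exhaustion.
\end{lemma}

We prove these three lemmas at the end of the section.

\subsection{A geometric condition for convergence}
We first record a compactness property. Take a sequence of trees, each with a solution, and order the children of every vertex. A locally uniformly bounded sequence of convex functions has a locally uniformly convergent subsequence. By a diagonal argument there is thus a subsequence along which the trees stabilize on every ball around the root and all potentials converge locally uniformly.

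The value $F(V)(x)$ only involves $V$ on a bounded set. So for fixed $M$ the limit is again a solution. If instead $M\to\infty$ along the sequence, then the averages defining $F$ are Riemann sums and the limit is a solution for $M=\infty$.

Let $\cS$ be the set of all pairs $(V_o,\tilde V_o)$, where $(V_v)$ and $(\tilde V_v)$ are two solutions for $M=\infty$ on a common tree. This set is compact for locally uniform convergence. Subtrees are again $D$-branching, so $\cS$ also contains $(V_v,\tilde V_v)$ for every vertex $v$.

\begin{lemma}\label{lem:geometric}
Suppose that $\{\cT_a\}_{a\geq0}$ is an increasing family of sets of pairs of functions such that:
\begin{enumerate}
\item $\cS\subseteq\cT_a$ for some $a$;
\item if $a>0$ and $\cS\subseteq\cT_a$, then $\cS\subseteq\cT_{b}$ for some $b<a$;
\item $\cT_a=\bigcap_{b>a}\cT_b$ for all $a$, and every pair in $\cT_0$ has equal entries.
\end{enumerate}
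Then for $M=\infty$ every tree carries at most one solution.
\end{lemma}
\begin{proof}
By (1) and (3) there is a least $a$ with $\cS\subseteq\cT_a$. By (2) it equals $0$.
\end{proof}

In the next section $\cT_a$ will consist of the pairs whose derivatives differ by a horizontal shift of at most $a$. The recursion preserves this property because it commutes with translations. It improves the shift because two distinct translates of a confining potential cannot both be even. The improvement need not be uniform over all of $\R$, so large heights are handled by a separate maximum principle. An infinitesimal version of the same argument then lets us pass to large finite $M$.

\subsection{Proofs of Lemmas~\ref{lem:recursion}, \ref{lem:growth} and~\ref{lem:criterion}}
In these proofs, for a potential $V$ we write $\psi=e^{-V}$ and $g(x)=\E\,\psi(x+\bU)$, so that $F(V)=-\log(g/g(0))$.

\begin{proof}[Proof of Lemma~\ref{lem:recursion}]
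Summing or integrating over the heights of the children gives~\eqref{eq:rec}. If $V$ is a potential, then $g$ is even and log-concave. The interval $[0,1]$ carries at least half of the mass of $\psi$ on $[-1,1]$, so $F(V)(1)\leq\log2$. By induction every $V_v^\Lambda$ is a potential with $V_v^\Lambda(1)\leq D\log 2$.

Suppose that $V(3)\geq\log2$. For $|y|\leq1$ the numbers $\psi(3+y)$ and $\psi(3-y)$ are at most $\psi(1)$, and their product is at most $\psi(3)^2$. Their sum is therefore at most $\psi(1)+\psi(3)^2/\psi(1)$. Since $g(0)\geq\psi(1)\geq\psi(3)^{1/3}$, we get
\[
\frac{g(3)}{g(0)}\leq\frac12\left(1+\frac{\psi(3)^2}{\psi(1)^2}\right)\leq\frac{1+2^{-4/3}}2<2^{-1/2}.
\]
So $F(V)(3)\geq\frac12\log2$. Every vertex has at least two children, and $V^\Lambda_v(3)\geq\log2$ follows by induction.

For the upper bound let $\ell=\lfloor M/2\rfloor/M$, or $\ell=1/2$ if $M=\infty$. Then $\ell\geq1/3$ and $\PP[\bU\leq-\ell]\geq1/4$. For $x\geq1$ in $\Omega_M$ this gives $g(x+\ell)\geq\psi(x)/4$. As $g(0)\leq1$, we have $F(V)(x+\ell)\leq V(x)+\log4$. If $\Lambda$ contains the descendants of $v$ within distance $k$, then induction on $k$ yields
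\[
V_v^\Lambda(1+k\ell)\leq D^{k+1}\log2+(D+\dots+D^k)\log4\leq3D^{k+1}.
\]
Now take $k=\lfloor3|x|\rfloor$, for which $1+k\ell\geq|x|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Convexity gives $V_v(3)-V_v(2)\geq\frac13\log2>\frac4{20}$. For a finite potential $V$ and $y\geq k-1$ we have $\psi(y+1)\leq\psi(y)\psi(k)/\psi(k-1)$. Averaging over $y=k+\bU$ gives
\[
F(V)(k+1)-F(V)(k)\geq V(k)-V(k-1).
\]
Summing over at least two children, we obtain the claim by induction on $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
By Lemma~\ref{lem:recursion}, every subsequence of $(\Lambda_n)$ has a further subsequence along which the potentials $V_v^{\Lambda_n}$ converge locally uniformly to a solution. Hence the whole sequence converges to the unique solution.

Let $B$ be the ball of radius $k$ around $o$. Once $B\subseteq\Lambda_n$, the marginal of $\PP_{\Lambda_n}$ on $B$ has density proportional to
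\[
\mathbf 1\{f\text{ is Lipschitz on }B\}\prod_{v\text{ at depth }k}e^{-V_v^{\Lambda_n}(f(v))}.
\]
By convexity $e^{-V_v^{\Lambda_n}(x)}\leq2^{1-|x|/3}$. By dominated convergence these functions converge in $L^1$ to a nonzero function determined by the solution. The normalized limits are consistent as $k$ varies, and they define $\mu$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Until the last proof of this section we take $M=\infty$.

\subsection{Symmetry and monotonicity of the map $F$}
It is convenient to work with derivatives of potentials. A \emph{force} is a continuous nondecreasing function $r:\R\to\R$. Given a force $r$, let $V(y)=\int_0^yr$. Let $p_x$ be the probability density on $[x-1,x+1]$ proportional to $e^{-V}$, and let $\bY_x$ have this density. For continuous $\phi$ put $P_r\phi(x)=\E\,\phi(\bY_x)$. The derivative of $F(V)$ is the force
\begin{equation}\label{eq:R}
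R(r)(x)=p_x(x-1)-p_x(x+1)=P_rr(x).
\end{equation}
The map $R$ commutes with the translations $r\mapsto r(\cdot-a)$ and with the reflection $r\mapsto-r(-\,\cdot)$.

Differentiating $P_r\phi$ gives
\begin{equation}\label{eq:Pprime}
(P_r\phi)'(x)=p_x(x-1)\big(P_r\phi(x)-\phi(x-1)\big)+p_x(x+1)\big(\phi(x+1)-P_r\phi(x)\big).
\end{equation}
If $\phi$ is continuously differentiable, this reads $(P_r\phi)'=K_r\phi'$, where
\[
K_rh(x)=\int_{x-1}^{x+1}\Big(p_x(x-1)\,\PP[\bY_x>y]+p_x(x+1)\,\PP[\bY_x\leq y]\Big)h(y)\,dy .
\]
The kernel in this integral is strictly positive.

Now let $r_0,r_1$ be forces, let $r_t=(1-t)r_0+tr_1$, and let $\phi$ be a primitive of $r_1-r_0$. The densities belonging to $r_t$ satisfy $\partial_tp_x(y)=p_x(y)(P_{r_t}\phi(x)-\phi(y))$. Comparing~\eqref{eq:R} with~\eqref{eq:Pprime} we find
\begin{equation}\label{eq:diff}
R(r_1)-R(r_0)=\int_0^1K_{r_t}(r_1-r_0)\,dt.
\end{equation}

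The first part of the next lemma is a strict form of the classical fact that convolution with a log-concave kernel preserves the likelihood ratio order~\cite{Kar}. Put $\kappa=\lambda^2$ and $W(x)=\kappa^{|x|}$.

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item If $r_0\leq r_1$, then $R(r_0)\leq R(r_1)$. If equality holds at a point $x$, then $r_0=r_1$ on $[x-1,x+1]$.
\item There is a $\rho\geq2\log\kappa$, depending only on $D$, with the following property. Suppose that $x\geq1$ and $r\geq\rho$ on $[x-1,x+1]$, or that $x\leq-1$ and $r\leq-\rho$ on $[x-1,x+1]$. Then $K_rW(x)\leq W(x)/(2D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from~\eqref{eq:diff} and the positivity of the kernel.

For (2) we may assume by reflection that $x\geq1$. Write $p=p_x(x-1)$. We have $p_x(y)\leq pe^{-\rho(y-x+1)}$, and integrating shows that $p\geq\rho$. The function $y\mapsto\PP[\bY_x>y]$ is log-concave, with value $1$ and right derivative $-p$ at $x-1$. It is therefore at most $e^{-p(y-x+1)}$. The density $p_x$ is decreasing, so $p_x(x+1)\leq\PP[\bY_x>x]\leq e^{-p}$. Hence
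\[
K_rW(x)\leq\kappa^{x-1}\left(\frac p{p-\log\kappa}+2\kappa^2e^{-p}\right).
\]
For large $\rho$ the bracket is at most $2$. Since $\kappa\geq4D$, the claim follows.
\end{proof}

We now apply this to solutions. For a finite potential $V$ the function $F(V)$ is continuously differentiable, with derivative given by the first expression in~\eqref{eq:R}. Applying~\eqref{eq:rec} twice, we see that the potentials of a solution are twice continuously differentiable. Their derivatives $r_v=V_v'$ are odd forces, and
\begin{equation}\label{eq:forces}
r_v=\sum_uR(r_u),\qquad r_v'=\sum_uK_{r_u}r_u',
\end{equation}
where $u$ ranges over the children of $v$. By~\eqref{eq:R} and~\eqref{eq:Pprime}, convergence of solutions implies locally uniform convergence of all $r_v$ and $r_v'$.

Convexity gives $|r_v(x)|\leq V_v(|x|+1)\leq3D\lambda^{|x|+1}$. By Lemma~\ref{lem:growth}, $r_v(x)\to\infty$ as $x\to\infty$, uniformly over all solutions. We fix an integer $L\geq4$ with $2^{L-2}/20\geq\rho$. Then the potentials of every solution, for any $M$, have slope at least $\rho$ on $[L-1,\infty)$.

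\subsection{Definition and properties of the sets $\cT_a$}
For $a\geq0$ let $\cT_a$ be the set of pairs $(V,\tilde V)$ of continuously differentiable convex functions, vanishing at $0$, whose derivatives $r,\tilde r$ satisfy
\[
r(x-a)\leq\tilde r(x)\leq r(x+a)\qquad\text{for all }x\in\R.
\]
This is a convex cone, so the corresponding set of pairs $(e^{-V},e^{-\tilde V})$ is log-convex. It is invariant under exchanging the two entries and under $x\mapsto-x$. By Lemma~\ref{lem:kernel}(1) and translation invariance, applying $F$ to both entries maps $\cT_a$ into itself. Condition (3) of Lemma~\ref{lem:geometric} is clear.

For odd forces the left inequality in the definition implies the right one. The next lemma shows that for $\cS$ it is enough to check the left inequality on a fixed compact interval.

\begin{lemma}\label{lem:window}
Let $a\geq0$. If $r(x-a)\leq\tilde r(x)$ for all pairs in $\cS$ and all $|x|\leq L$, then $\cS\subseteq\cT_a$.
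\end{lemma}
\begin{proof}
Let $m\geq 0$ be the least number such that $r(\cdot-a)-\tilde r\leq mW$ for all pairs in $\cS$. It is finite by the upper bound on the forces. Take two solutions on a common tree and a child $u$ of the root, and write $r_1=r_u(\cdot-a)$ and $r_0=\tilde r_u$.

Let $x>L$ and put $\bar r=\max\{r_0,r_1\}$. Then $0\leq\bar r-r_0\leq mW$, and every force between $r_0$ and $\bar r$ is at least $\rho$ on $[x-1,x+1]$. By Lemma~\ref{lem:kernel} and~\eqref{eq:diff},
\[
R(r_1)(x)-R(r_0)(x)\leq R(\bar r)(x)-R(r_0)(x)\leq\frac{mW(x)}{2D}.
\]
For $x<-L$ we get the same bound by comparing $r_1$ with $\min\{r_0,r_1\}$. Indeed, all forces between these two are at most $r_1\leq r_u\leq-\rho$ on $[x-1,x+1]$.

Summing over the children gives $r_o(x-a)-\tilde r_o(x)\leq mW(x)/2$ for $|x|>L$. For $|x|\leq L$ this holds by assumption. So $m\leq m/2$, and $m=0$.
\end{proof}

\begin{lemma}\label{lem:strict}
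If $a>0$ and $\cS\subseteq\cT_a$, then $r(x-a)<\tilde r(x)$ for all pairs in $\cS$ and all $x$.
\end{lemma}
\begin{proof}
Suppose that two solutions satisfy $r_o(x_0-a)=\tilde r_o(x_0)$. For every child $u$ of the root we have $R(r_u)(x_0-a)\leq R(\tilde r_u)(x_0)$, so each of these inequalities is an equality. By Lemma~\ref{lem:kernel}(1), $r_u(\cdot-a)=\tilde r_u$ on $[x_0-1,x_0+1]$. Repeating the argument, we obtain $r_v(\cdot-a)=\tilde r_v$ on $[x_0-n,x_0+n]$ for every $v$ at depth $n$.

Take $n$ so large that this interval contains $[-L,L]$. Both forces are odd, so for $|x|\leq L$,
\[
r_v(x-a)=\tilde r_v(x)=-\tilde r_v(-x)=-r_v(-x-a)=r_v(x+a).
\]
Since $r_v$ is nondecreasing and $a>0$, it is constant on $[-L,L]$. This contradicts $r_v(0)=0$ and $r_v(L)\geq\rho$.
\end{proof}

We also need the infinitesimal version of these two lemmas. In it, $r_v'$ takes the place of a small translation.

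\begin{lemma}\label{lem:linear}
Let $(V_v)$ be a solution. Let $(\phi_v)$ be even continuous functions such that, for all $v$ and $x$,
\begin{equation}\label{eq:linear}
|\phi_v(x)|\leq\lambda^{|x|}\quad\text{and}\quad
\phi_v(x)=\sum_{u\text{ child of }v}\big(P_{r_u}\phi_u(x)-P_{r_u}\phi_u(0)\big).
\end{equation}
Then $\phi_o=0$.
\end{lemma}
\begin{proof}
If $|r|\leq b$ on $[x-1,x+1]$, then $p_x\leq b+1$, because $\int_0^1e^{-bt}dt\geq1/(b+1)$. So~\eqref{eq:Pprime} shows that each $\phi_v$ is continuously differentiable, with $|\phi_v'|\leq C_DW$ for a constant $C_D$. It follows that
\[
\phi_v'=\sum_uK_{r_u}\phi_u'.
\]
Let $\mathcal L$ be the collection of all triples $(\T,(V_v),(\phi_v))$ as in the lemma. It is closed under passing to subtrees, and it is compact by the Arzel\`a--Ascoli theorem. By~\eqref{eq:Pprime}, $\phi_o'$ depends continuously on the triple.

We claim that $r_o'>0$ everywhere. If $r_o'(x_0)=0$, then~\eqref{eq:forces} and the positivity of the kernel give $r_v'=0$ on $[x_0-n,x_0+n]$ for $v$ at depth $n$. For large $n$ this contradicts $r_v(L)>r_v(0)$.

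Let $t$ be the maximum of $\phi_o'/r_o'$ over $\mathcal L\times[-L,L]$. Since $\phi_o'(0)=0$, we have $t\geq0$. Put $h_v=\phi_v'-tr_v'$, so that $h_v=\sum_uK_{r_u}h_u$. Let $m\geq0$ be least such that $h_o\leq mW$ for all triples, and note that $m\leq C_D$. We have $h_o\leq0$ on $[-L,L]$, and by Lemma~\ref{lem:kernel}(2) we have $h_o\leq mW/2$ outside this interval. Hence $m=0$, and all $h_v$ are nonpositive.

By the choice of $t$, some triple has $h_o(x_0)=0$ at some point $x_0$. As before, $h_v$ then vanishes on $[x_0-n,x_0+n]$ for $v$ at depth $n$. For large $n$ we get $0=h_v(0)=-tr_v'(0)$, so $t=0$. Thus $\phi_o'\leq0$ for every triple. As $\phi_o'$ is odd and $\phi_o(0)=0$, we conclude that $\phi_o=0$.
\end{proof}

\subsection{Proof of the Main Theorem}
By Lemma~\ref{lem:criterion}, the Main Theorem follows from the next statement.

\begin{theorem}
If $M=\infty$, or if $M$ is sufficiently large in terms of $D$, then every $D$-branching tree carries at most one solution.
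\end{theorem}
\begin{proof}
First let $M=\infty$. We check conditions (1) and (2) of Lemma~\ref{lem:geometric}. On $[-L,L]$ the forces $\tilde r$ are uniformly bounded, while $r(\cdot-a)\to-\infty$ uniformly as $a\to\infty$. So (1) follows from Lemma~\ref{lem:window}.

Suppose that $a>0$ and $\cS\subseteq\cT_a$. By Lemma~\ref{lem:strict}, $\tilde r(x)-r(x-a)$ is positive on the compact set $\cS\times[-L,L]$. It is jointly continuous in the pair, $x$ and $a$, so it stays positive when $a$ is decreased slightly. Lemma~\ref{lem:window} now gives (2). This settles the case $M=\infty$.

Next suppose that, for an unbounded set of integers $M$, some tree carries two different solutions. For each such $M$ let
\[
m_M=\sup\lambda^{-|x|}\,|V_o(x)-\tilde V_o(x)|\in(0,3D],
\]
where the supremum is over $x\in\Omega_M$ and all pairs of solutions on a common tree. Choose a tree, two solutions and a point $x_M\geq0$ that attain at least $\frac34m_M$. Put $\phi_v=(V_v-\tilde V_v)/m_M$. Then $|\phi_v(x)|\leq\lambda^{|x|}$ on $\Omega_M$ for all $v$.

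Let $P_u^t\phi(x)$ be the average of $\phi$ over $\Omega_M\cap[x-1,x+1]$ with weights proportional to $\exp(-tV_u-(1-t)\tilde V_u)$. Differentiating $F$ along the segment from $\tilde V_u$ to $V_u$ gives
\begin{equation}\label{eq:discrete}
\phi_v(x)=\sum_u\int_0^1\big(P^t_u\phi_u(x)-P^t_u\phi_u(0)\big)\,dt\qquad(x\in\Omega_M).
\end{equation}

For $x\geq L$ the potentials have slope at least $\rho$ on $[x-1,x+1]$. Under the weights above, the distance to $x-1$ is then stochastically dominated by an exponential random variable of rate $\rho$. Hence
\[
|P_u^t\phi_u(x)|\leq\lambda^{x-1}\frac{\rho}{\rho-\log\lambda}\leq2\lambda^{x-1}.
\]
Also $|P^t_u\phi_u(0)|\leq\lambda$. So $|\phi_o(x)|\leq\frac12\lambda^x+D\lambda$ for $x\geq L$, and the points $x_M$ are bounded.

On a bounded set of heights, every point has weight $O(1/M)$ in the averages $P_u^t$. Moving $x$ by $1/M$ removes one point from the window and adds one. By~\eqref{eq:discrete}, the interpolated functions $\phi_v$ are therefore Lipschitz on bounded sets, uniformly in $M$ and $v$.

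We can now pass to a subsequence along which the trees, both solutions, all $\phi_v$ and the points $x_M$ converge. The two limiting solutions are solutions for $M=\infty$, so they coincide by the first part of the proof. Hence~\eqref{eq:discrete} turns into~\eqref{eq:linear} in the limit. The limiting $\phi_o$ has absolute value at least $3/4$ at $\lim x_M$. This contradicts Lemma~\ref{lem:linear}.
\end{proof}

\section{Proof of non-convergence}\label{sec:non}

In this section we prove Theorem~\ref{thm:non}. We multiply heights by $M$, so that they are integers, and write $\bX_n=M\mathbf f_n(o)$, with $\bX_0=0$.

The picture behind the proof is as follows. For large $d$ the root is roughly uniform on an interval, which is short for even $n$ and long for odd $n$. Convergence requires the two lengths to meet at about $M$. We show that the endpoints of the intervals get stuck on the lattice before this happens.

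When $d/M$ is close to $s$, the tail of the distribution near an endpoint evolves approximately by the following order-reversing map on sequences $A:\Z\to\R$:
\[
\Psi(A)(j)=s\sum_{i>j}e^{-A(-i)}.
\]
With an integral in place of the sum, $\Psi$ is the recursion of Aldous for the random assignment problem~\cite{Ald}. The equations for its orbits of period two then have a conserved quantity, as do those for the continuous hard-core model of Gamarnik and Ramanan~\cite{GR}. We show that on the lattice this conservation law fails for every $s$.

\subsection{A pair of barriers}

\begin{lemma}\label{lem:barrier}
For every $s>0$ there are sequences $A,B:\Z\to\R$ and a number $\eta>0$ such that $\Psi(A)$ and $\Psi(B)$ are finite and
\[
\Psi(B)+\eta\leq A,\qquad B+\eta\leq\Psi(A).
\]
\end{lemma}
\begin{proof}
Define $\Phi:\C^2\to\C^2$ by
\[
\Phi(t,u)=(t',ue^{-st'}),\qquad\text{where }t'=te^{su}.
\]
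This is a holomorphic automorphism that fixes both axes pointwise. With $S(t,u)=(u,t)$ we have $\Phi^{-1}=S\Phi S$.

Let $(t_j,u_j)_{j\in\Z}$ be the orbit of a point of the open positive quadrant. Then $t_j$ increases, so $u_j$ tends to $0$ geometrically as $j\to\infty$. Consequently $t_j$ has the finite limit
\[
\tau(t_0,u_0)=t_0\exp\Big(s\sum_{j\geq0}u_j\Big),
\]
which is a continuous function on the quadrant. By symmetry, as $j\to-\infty$ the orbit converges to $(0,\upsilon(t_0,u_0))$, where $\upsilon=\tau\circ S$.

It suffices to find a point with $\tau<1<\upsilon$. Indeed, put $A(j)=-\log t_j$ and $B(j)=-\log u_{-j-1}$ for its orbit. The definition of $\Phi$ becomes
\[
A(j-1)-A(j)=se^{-B(-j)},\qquad B(j-1)-B(j)=se^{-A(-j)}.
\]
Summing gives $A=\Psi(B)-\log\tau$ and $B=\Psi(A)-\log\upsilon$, as required.

To find such a point we follow Ushiki's argument~\cite{Ush} against saddle connections. For $(t_0,u_0)$ in a small complex neighborhood of $(1,0)$, induction gives $\operatorname{Re}t_j\geq\frac12$ and $|u_j|\leq|u_0|e^{-sj/2}$ for $j\geq0$. So $\tau$ is holomorphic there, it is invariant under $\Phi$, and $\tau(t,0)=t$. Near $(1,0)$ the set $\{\tau=1\}$ is therefore a smooth curve with coordinate $u$, on which $\Phi$ acts by $u\mapsto e^{-s}u+O(u^2)$.

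By Koenigs' theorem~\cite{Mil}, a holomorphic germ with a multiplier of modulus in $(0,1)$ is conjugate to its linear part. So the curve has a local parametrization $\Gamma$ with $\Gamma(0)=(1,0)$ and $\Phi(\Gamma(z))=\Gamma(e^{-s}z)$. Using $\Phi^{-1}$ we extend $\Gamma$ to an injective holomorphic immersion $\C\to\C^2$. Its image is exactly the set of points whose forward orbit converges to $(1,0)$. In particular, it does not contain the fixed point $(0,1)$.

Let $J$ be the arc of the local curve on which $u$ is small and positive. It lies in the positive quadrant, and on it $\tau=1$ and $\partial\tau/\partial t\neq0$. We claim that $\upsilon$ is not identically $1$ on $J$.

Suppose it is. Then $J$ lies in both $\Gamma(\C)$ and $S\Gamma(\C)$. As $J$ is uncountable, the images under $\Gamma$ and $S\Gamma$ of some closed disc have infinitely many common points. At an accumulation point of these the two curves have the same germ.

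The germs of smooth complex curves in $\C^2$ form a one-dimensional complex manifold, whose charts are given by the curves themselves. It is Hausdorff by the identity theorem. The germs of $\Gamma$ and of $S\Gamma$ lie in one connected component $\mathcal X$. So $\Gamma$ induces an injective holomorphic map $\C\to\mathcal X$. This map is not onto, since it misses the germ of $S\Gamma$ at $(0,1)$.

By the uniformization theorem, the universal cover of $\mathcal X$ is the disc, the plane or the sphere. The disc is excluded by Liouville's theorem. The plane is excluded because the lift of our map would be an injective entire function, and hence onto. So $\mathcal X$ is compact. But sending a germ to its base point is a nonconstant holomorphic map $\mathcal X\to\C^2$. This contradiction proves the claim.

Choose a point of $J$ with $\upsilon\neq1$. By changing its first coordinate slightly we can give $\tau-1$ the sign opposite to that of $\upsilon-1$. After applying $S$ if necessary, we have $\tau<1<\upsilon$.
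\end{proof}

\subsection{Estimates for one step of the recursion}
Suppose that Theorem~\ref{thm:non} is false. Then there is a sequence of pairs $(d,M)$ with $d\to\infty$ and $M\leq Cd$, for each of which $\bX_n$ converges in distribution. Passing to a subsequence, we may assume that $d\geq6$, that $d/M\to s\in(0,\infty]$, and that $M$ is either constant or tends to infinity.

Let $\mathcal P$ be the class of symmetric log-concave integer-valued random variables $\bX$ with $\PP[\bX>M]\leq(2/3)^d$. For $\bX\in\mathcal P$ put
\[
w(x)=\PP[\,|\bX-x|\leq M\,]^d,\qquad Z=\sum_{x\in\Z}w(x),
\]
and let $\bX^+$ have distribution $w/Z$. The tree recursion says that $\bX_{n+1}$ is distributed as $\bX_n^+$. We use the rescaled tails
\[
T(j)=d\,\PP[\bX>j],\qquad T^+(j)=d\,\PP[\bX^+>j].
\]
All $o(1)$ terms below refer to our sequence of pairs $(d,M)$ and are uniform over $\mathcal P$.

\begin{lemma}\label{lem:step}
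Let $\bX\in\mathcal P$. Then $\bX^+\in\mathcal P$, so that $T^+(M)=o(1)$, and the following hold.
\begin{enumerate}
\item For $0\leq x\leq M$,
\[
\Big(1-\frac{T(M-x)+o(1)}d\Big)^d\leq w(x)\leq e^{-T(M-x)}.
\]
In particular $Z\geq w(0)=1-o(1)$.
\item If $j\geq0$ and $0\leq y\leq\sum_{x>j}w(x)$, then $T^+(j)\geq dy/(2j+1+2y)$.
\item Fix $\delta\in(0,\frac12]$ and suppose that $M\to\infty$. If $Z<(1-\delta)M$, then $T^+(x_1)=o(1)$, where $x_1=\lfloor(1-\delta/4)M/2\rfloor$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $w$ is even, log-concave and at most $1$. We have $\PP[|\bX|\leq M]\geq3/4$ and $\PP[\bX\geq1]\leq1/2$, so $w(M+1)\leq(2/3)^dw(0)$. By log-concavity $w(x+M+1)\leq(2/3)^dw(x)$ for all $x\geq0$. Summing over $x$ shows that $\bX^+\in\mathcal P$.

By symmetry, for $0\leq x\leq M$,
\begin{equation}\label{eq:w}
w(x)=\Big(1-\frac{T(M-x)+T(M+x)}d\Big)^d.
\end{equation}
As $T(M+x)\leq d(2/3)^d$, this gives (1). Part (2) follows from $Z\leq2j+1+2\sum_{x>j}w(x)$, since $y/(2j+1+2y)$ increases with $y$.

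For (3) let $x_0=\lceil(1-\delta/2)M/2\rceil$. From $(2x_0+1)w(x_0)\leq Z$ we get $w(x_0)\leq1-\delta/2$. By~\eqref{eq:w} and Bernoulli's inequality $w(x_0)\geq1-2T(M-x_0)$. Hence $T(M-x_0)\geq\delta/4$.

The function $Q(k)=\PP[\bX\geq k]$ is log-concave, and $Q(0)\geq1/2$. Put $k_i=M-x_i+1$. For large $M$ we have $\theta=k_1/k_0\leq1-\delta/8$, and therefore
\[
T(M-x_1)=d\,Q(k_1)\geq d\,Q(0)^{1-\theta}Q(k_0)^\theta\geq\frac\delta8\,d^{\delta/8}.
\]
By (1), $w(x_1)$ decays faster than any power of $d$. Since $M\leq Cd$, we conclude that $T^+(x_1)\leq dMw(x_1)/Z+T^+(M)=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:non}}
Let $c=\max\{0,\lfloor M/2-\sqrt M\rfloor\}$. We will define two classes $\mathcal E,\mathcal O\subseteq\mathcal P$ with $\bX_0\in\mathcal E$. Far enough along the sequence, the map $\bX\mapsto\bX^+$ will send each class into the other, and the supremum of $T(c)$ over $\mathcal E$ will be smaller than its infimum over $\mathcal O$. Then $\PP[\bX_n>c]$ does not converge, which is the desired contradiction.

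\medskip
\noindent{\bf The case $s<\infty$.}
Here $M\to\infty$. Take $A,B,\eta$ from Lemma~\ref{lem:barrier}, and note that $A\geq\eta$. Put $\sigma=se^{-A(0)}/2$. Choose $N\geq1$ such that
\[
s\sum_{i>N}e^{-A(-i)}\leq\frac\eta2\quad\text{and}\quad s\sum_{i>N}e^{-\sigma i}\leq\frac\eta2.
\]
Then choose $\delta\in(0,\frac12]$ such that $\delta A(j)<\eta/2$ for $|j|\leq N$. The class $\mathcal E$ is defined by the conditions
\[
T(c+j)\leq A(j)\quad(|j|\leq N),
\]
which $\bX_0$ satisfies. The class $\mathcal O$ is defined by
\[
T(M-c+j)\geq B(j)\quad(|j|\leq N),\qquad T(M-c-j)\geq\sigma j\quad(1\leq j\leq M-c).
\]
On $\mathcal E$ we have $T(c)\leq A(0)$. On $\mathcal O$ we have $T(c)\geq\sigma(M-2c)$, which tends to infinity.

Let $\bX\in\mathcal E$. By Lemma~\ref{lem:step}(1), $w(M-c+i)\geq e^{-A(-i)}-o(1)$ for $|i|\leq N$. Since $2(M-c)=(1+o(1))M$, Lemma~\ref{lem:step}(2) gives, for $|j|\leq N$,
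\[
T^+(M-c+j)\geq s\sum_{j<i\leq N}e^{-A(-i)}-o(1)\geq\Psi(A)(j)-\frac\eta2-o(1)\geq B(j).
\]
For $1\leq j\leq M-c$ we use that $w$ is nonincreasing on the nonnegative integers. Lemma~\ref{lem:step}(2) with $y=jw(M-c)\leq j$ gives
\begin{equation}\label{eq:slope}
T^+(M-c-j)\geq\frac{d\,w(M-c)}{2(M-c)+1}\,j.
\end{equation}
The fraction is at least $2\sigma-o(1)$. So $\bX^+\in\mathcal O$.

Now let $\bX\in\mathcal O$ and $|j|\leq N$. Suppose first that $Z<(1-\delta)M$. For large $M$ we have $c+j\geq x_1$, so Lemma~\ref{lem:step}(3) gives $T^+(c+j)=o(1)\leq A(j)$. If instead $Z\geq(1-\delta)M$, then Lemma~\ref{lem:step}(1) gives
\begin{align*}
T^+(c+j)&\leq\frac d{(1-\delta)M}\Big(\sum_{j<i\leq N}e^{-B(-i)}+\sum_{i>N}e^{-\sigma i}\Big)+T^+(M)\\
&\leq\frac{\Psi(B)(j)+\eta/2}{1-\delta}+o(1)\leq\frac{A(j)-\eta/2}{1-\delta}+o(1).
\end{align*}
By the choice of $\delta$ this is eventually at most $A(j)$. So $\bX^+\in\mathcal E$.

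\medskip
\noindent{\bf The case $s=\infty$.}
Now put $\sigma=d/(10M)$, which tends to infinity. Let $\mathcal E$ be defined by $T(c)\leq1$, and $\mathcal O$ by $T(M-c-j)\geq\sigma j$ for $1\leq j\leq M-c$. Since $M-2c\geq1$, we have $T(c)\geq\sigma$ on $\mathcal O$.

If $\bX\in\mathcal E$, then $w(M-c)\geq e^{-1}-o(1)\geq1/3$. So $\bX^+\in\mathcal O$ by~\eqref{eq:slope}. If $\bX\in\mathcal O$, then Lemma~\ref{lem:step}(1) gives
\[
T^+(c)\leq\frac MZ\cdot\frac{10\sigma}{e^\sigma-1}+o(1).
\]
This is $o(1)$ if $M$ is constant, and also if $Z\geq M/2$. In the remaining case $T^+(c)=o(1)$ by Lemma~\ref{lem:step}(3) with $\delta=\frac12$. So $\bX^+\in\mathcal E$, and the proof is complete.\qed

\section{Concluding remarks}\label{sec:conclude}
We end with the cases that our results leave open.

\medskip
\noindent{\bf The size of $M_0(d)$.}
For real-valued functions on $\T_d$ the convergence question is now settled. For integer-valued functions, finitely many values of $M$ remain undecided for each $d$, and our compactness argument gives no explicit bound on $M_0(d)$. We also do not know whether convergence is monotone in $M$.

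The following heuristic, which we have not made rigorous, suggests that the transition occurs at $M$ of order $d\log d$. The map $\Phi$ is an analytic discretization, with step $s$, of an integrable flow. One therefore expects the margin $\eta$ in Lemma~\ref{lem:barrier} to be exponentially small in $1/s$. This margin has to compete with corrections to the recursion that are polynomially small in $M$.

\medskip
\noindent{\bf Other trees.}
We used the assumption of at least two children only for the lower bounds in Lemmas~\ref{lem:recursion} and~\ref{lem:growth}. Without it the heights need not be tight. Do the height differences along edges converge locally on every locally finite tree when $M=\infty$?

\medskip
\noindent{\bf Graphs with cycles.}
The even--odd phenomenon of~\cite{BKRS} occurs on graphs with large expansion, and not only on trees. It would be interesting to know whether real-valued Lipschitz functions with zero boundary values converge on every non-amenable graph of bounded degree. Translation invariance and monotonicity are still available there, but the recursion that makes the comparison strict is not.

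\end{document}
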